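\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{A linear upper bound for the multiplicative complexity of rings of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two algebraic integers in an arbitrary number field of degree $n$ can be multiplied with $O(n)$ bilinear multiplications over $\Z$. The implied constant is absolute, so it depends neither on the discriminant nor on the splitting of the small primes.
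\end{abstract}

{\small\textbf{Subject Classification Codes:} 11R04, 11Y16, 14H30}

\section{Introduction}

Let $B$ be a commutative ring that is free of rank $n$ over $\Z$, and let $d\geq 2$. We denote by $\rho_d(B)$ the least $r$ for which there is an identity
\begin{equation}\label{eq:rank}
x_1\cdots x_d=\sum_{i=1}^{r}u_{i1}(x_1)\cdots u_{id}(x_d)\,w_i\qquad (x_1,\dots,x_d\in B)
\end{equation}
with linear forms $u_{ij}\colon B\to\Z$ and elements $w_i\in B$. The number $\rho_2(B)$ is the tensor rank of the multiplication table of $B$, also called its bilinear complexity. It counts the products needed to multiply two elements when $\Z$-linear operations are free.

Over a field, the order of magnitude of the corresponding quantity is understood. A number field of degree $n$ has bilinear complexity $2n-1$ over $\Q$: the upper bound comes from polynomial interpolation, and the lower bound is due to Fiduccia and Zalcstein \cite{FZ}. A small finite field has too few interpolation points, and D.~V.~and G.~V.~Chudnovsky \cite{CC} overcame this by interpolating on curves of large genus. Their work, completed by Shparlinski, Tsfasman and Vl\u{a}du\c{t} \cite{STV} and by Ballet \cite{Ballet}, shows that $\F_{q^n}$ has bilinear complexity $O(n)$ over $\F_q$. We refer to \cite{Survey} for a survey, to Randriambololona \cite{Rand} for algebras with nilpotent elements, and to Cramer, Rambaud and Xing \cite{CRX} for the use of curves over $\Z/p^e\Z$.

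Our concern is the ring of integers $\cO_K$ of a number field $K$ of degree $n$. If $\cO_K$ has a single generator, then the algorithm of Cantor and Kaltofen \cite{CK} gives $\rho_2(\cO_K)\ll n\log n$. In general, however, the problem is not one of multiplying polynomials in one variable. For example, $\cO_K$ needs at least $\log_2 n$ generators when $2$ splits completely. Nor is it enough to treat each prime separately, because \eqref{eq:rank} is a single identity over $\Q$ that has to be integral at all primes. We know of no published bound for general $K$ that improves on the order $n^2$. Our main result gives the true order.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every number field $K$ of degree $n$, there are linear forms $u_1,\dots,u_r\colon\cO_K\to\Z$ and elements $w_1,\dots,w_r\in\cO_K$, with $r\leq Cn$, such that
\begin{equation}\label{eq:main}
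xx'=\sum_{i=1}^{r}u_i(x)\,u_i(x')\,w_i\qquad\text{for all } x,x'\in\cO_K.
\end{equation}
In particular, $2n-1\leq\rho_2(\cO_K)\leq Cn$.
\end{theorem}

In the language of quadratic forms, \eqref{eq:main} provides one embedding $\cO_K\to\Z^r$ under which every trace form $\mathrm{Tr}(axx')$, with $a$ in the inverse different, is the restriction of an integral diagonal form.

Iterating \eqref{eq:main} only gives $\rho_d(\cO_K)\leq (Cn)^{d-1}$, but the method itself yields a linear bound for any number of factors, and for a larger class of rings. We call $B$ \emph{curvilinear} if $B/pB$ is a principal ideal ring for every prime $p$. Rings of integers are curvilinear, and so are the rings $\Z[x]/(f)$ with $f$ monic.

\begin{theorem}\label{thm:t2}
There is an absolute constant $C_1$ such that
\[
\rho_d(B)\leq C_1^{\,d}\,n
\]
for every $d\geq2$ and every curvilinear ring $B$ of rank $n$. On the other hand, if $K$ has degree $n\geq 2$ and $2$ is inert in $K$, then $\rho_d(\cO_K)\geq (3/2)^{d-1}n$.
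\end{theorem}

The proofs use interpolation on curves over a fixed number field, with a number of rational points proportional to the genus. Keller and Pagano \cite{KP} and Chenal \cite{Chenal} recently showed that the Golod--Shafarevich inequality produces infinite towers of curves over $\Q$ in which a rational point splits completely. We use their idea in a ramified form that allows the bad primes to avoid a given set, and we prove what we need in full. The remaining difficulty is that a given field $K$ need not be the residue field of a point on any of these curves. We therefore transfer the multiplication of $\cO_K$ to a different ring, which does lie on the curve, and whose local factors only have to be large enough.

Section~\ref{sec-pre} contains the construction of the towers and the transfer argument. These are combined in Section~\ref{sec-tmain} to prove Theorem~\ref{thm:main}, and Theorem~\ref{thm:t2} is deduced in Section~\ref{sec-t2}. Some limitations and questions are collected in Section~\ref{sec-conc}.

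\section{Preliminary results}\label{sec-pre}

\subsection{Towers with good reduction at given primes}

Let $\ell$ be a prime and $\Pi$ a free pro-$\ell$ group of rank $s$. Write $\Pi=\Pi_1\supset\Pi_2\supset\cdots$ for its Zassenhaus filtration. Thus $\Pi_2$ is the Frattini subgroup, and $\Pi_3$ contains $[\Pi,\Pi_2]$ and all $\ell^2$-th powers. We use the Golod--Shafarevich theorem in the following form, see \cite{Ershov}: the quotient of $\Pi$ by at most $r_2$ relations from $\Pi_2$ and at most $r_3$ relations from $\Pi_3$ is infinite if
\begin{equation}\label{eq:GS}
1-s\tau+r_2\tau^2+r_3\tau^3<0\qquad\text{for some }\tau\in(0,1).
\end{equation}

\begin{prop}\label{prop:tower}
Let $\ell$ be a prime and $T$ a positive integer. There are a positive integer $s$ coprime to $\ell T$ and a number field $k$ such that the following holds with $A=\cO_k[1/\ell s]$. For every power $m$ of $\ell$, there is a smooth projective curve $\cX$ over $A$ such that
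\begin{itemize}
\item the fibres of $\cX$ are geometrically connected, of genus $g\leq sm$;
\item $\cX$ has $m$ pairwise disjoint sections $P_1,\dots,P_m$;
\item for every $b\geq1$, the divisor $b(P_1+\dots+P_m)$ is isomorphic to $\Spec\,(A[y]/(y^b))^m$ over $A$.
\end{itemize}
\end{prop}

\begin{proof}
Let $s$ be the product of the primes up to $x$ that do not divide $\ell T$, and let $k=\Q(\mu_{\ell^2s})$. Put
\[
u=\dim_{\F_\ell}A^\times/A^{\times\ell},\qquad v=\dim_{\F_\ell}\operatorname{Pic}(A)[\ell].
\]
We first estimate $u$ and $v$ as $x\to\infty$, with $\ell$ and $T$ fixed. Mertens' theorem gives $[k:\Q]\ll s/\log x$. A prime $p\mid \ell s$ has at most $[k:\Q]/(p-1)$ prime factors in $k$. Hence, by the unit theorem,
\[
u\leq[k:\Q]\Big(\frac12+\sum_{p\mid \ell s}\frac1{p-1}\Big)\ll\frac{s\log\log x}{\log x}.
\]
Every ideal class of $k$ contains an ideal of norm at most $|d_k|^{1/2}$, where $d_k$ is the discriminant. So the class number is at most $|d_k|\zeta_k(2)\leq(2\ell^2s)^{[k:\Q]}$, and $v\ll s\log s$. We fix $x$ so large that
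\begin{equation}\label{eq:uv}
s>2,\qquad u\leq s/8,\qquad u+v<s^2/16.
\end{equation}

Let $\zeta_1,\dots,\zeta_s$ be the $s$-th roots of unity. The sections $0,\infty,\zeta_1,\dots,\zeta_s$ of $\mathbb{P}^1_A$ are pairwise disjoint, since $1-\zeta_j/\zeta_i\in A^\times$ for $i\neq j$. Let
\[
U=\Spec A[y,(y^s-1)^{-1}],
\]
and let $\Pi$ be the maximal pro-$\ell$ quotient of $\pi_1(U_{\bar k},0)$. It is free on generators $\gamma_1,\dots,\gamma_s$, where $\gamma_j$ generates an inertia group above $\zeta_j$. The point $0$ gives a splitting $\pi_1(U_k,0)=\pi_1(U_{\bar k},0)\rtimes G_k$, and so an action on $\Pi$ of the absolute Galois group $G_k$. Let $\Gamma$ be the image of $G_k$ in $\operatorname{Aut}(\Pi)$.

The quotient $\Pi/\Pi_2$ belongs to the Kummer cover
\[
Y:\quad z_i^\ell=1-y/\zeta_i\qquad(1\leq i\leq s),
\]
with base point $y=0$, $z_1=\dots=z_s=1$. Its automorphisms are defined over $k$. Therefore $\Gamma$ acts trivially on $\Pi/\Pi_2$, and it follows that $\Gamma$ is a pro-$\ell$ group.

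Let $\fp$ be a maximal ideal of $A$, with strict henselization $A^{\mathrm{sh}}$. Grothendieck's specialization theorem \cite[Exp.~XIII]{SGA1} states that the natural map
\begin{equation}\label{eq:sp}
\Pi\longrightarrow\pi_1(U_{A^{\mathrm{sh}}},0)^{(\ell)}
\end{equation}
to the maximal pro-$\ell$ quotient is an isomorphism. The inertia subgroup of $G_k$ at $\fp$ has trivial image in the group on the right, because $0$ is a section over $A^{\mathrm{sh}}$. Hence it acts trivially on $\Pi$. Thus $\Gamma$ is unramified over $A$, and Kummer theory shows that it is generated by at most $u+v$ elements.

Now let $k'=k(\sqrt[\ell]{A^\times})$. We claim that
\begin{equation}\label{eq:depth}
\sigma(\gamma_j)\gamma_j^{-1}\in\Pi_3\qquad\text{for }\sigma\in G_{k'}\text{ and }1\leq j\leq s.
\end{equation}
Let $\tilde\zeta_j$ be the point of the compactified universal pro-$\ell$ cover whose inertia group is generated by $\gamma_j$. We have $\sigma\tilde\zeta_j=w\tilde\zeta_j$ for some $w\in\Pi$. The usual description of the Galois action on tame inertia, as in \cite{Ihara}, gives
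\[
\sigma(\gamma_j)=w\,\gamma_j^{\chi(\sigma)}\,w^{-1},
\]
where $\chi$ is the $\ell$-adic cyclotomic character. The points of $Y$ above $\zeta_j$ are smooth, with coordinates $z_i=(1-\zeta_j/\zeta_i)^{1/\ell}\in k'$. So $\sigma$ fixes the image of $\tilde\zeta_j$ on $Y$, and we may take $w\in\Pi_2$. Since $\chi(\sigma)\equiv1\pmod{\ell^2}$, this proves \eqref{eq:depth}.

Let $\Gamma'$ be the image of $G_{k'}$ in $\Gamma$. The quotient $\Gamma/\Gamma'$ is elementary abelian of rank at most $u$. Hence $\Gamma$ has a generating set consisting of at most $u+v$ elements of $\Gamma'$ and at most $u$ other elements. Let $G$ be the quotient of $\Pi$ by the relations $\sigma(\gamma_j)\gamma_j^{-1}$, with $\sigma$ in this set and $1\leq j\leq s$. All these relations lie in $\Pi_2$, so by \eqref{eq:depth} we may take $r_2=su$ and $r_3=s(u+v)$. At $\tau=2/s$, the left-hand side of \eqref{eq:GS} equals
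\[
-1+\frac{4u}{s}+\frac{8(u+v)}{s^2},
\]
which is negative by \eqref{eq:uv}. So $G$ is an infinite pro-$\ell$ group, and it has a quotient $G_m$ of order $m$ for every power $m$ of $\ell$.

The projection $\Pi\to G_m$ is invariant under the generators of $\Gamma$, and hence under $G_k$. It therefore extends to a homomorphism $\pi_1(U_k,0)\to G_m$ that is trivial on $G_k$. This defines a geometrically connected Galois cover of $U_k$ of degree $m$, in which $0$ splits completely. Let $\cX$ be the normalization of $\mathbb{P}^1_A$ in its function field.

Over the fraction field of $A^{\mathrm{sh}}$, our homomorphism factors through the right-hand side of \eqref{eq:sp}, since it is trivial on the inertia subgroup of $G_k$. Thus $\cX$ is \'etale over $U$. By Abhyankar's lemma \cite[Exp.~XIII, \S5]{SGA1}, above a boundary section $t=0$ it is \'etale locally of the form $z^e=t$ with $e\mid m$. Hence $\cX$ is smooth over $A$, and its fibres are geometrically connected by Zariski's connectedness theorem. The Hurwitz formula gives $2g-2\leq(s-1)m$, so $g\leq sm$.

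Finally, the preimage of the section $y=0$ is finite \'etale over $A$ and splits over $k$. It is therefore a disjoint union of sections $P_1,\dots,P_m$. As $\cX$ is \'etale over $U$, each $bP_i$ maps isomorphically onto $\Spec A[y]/(y^b)$.
\end{proof}

\subsection{Transferring a multiplication}

From now on, $d\geq2$ is fixed and all algebras are commutative. For algebras $B$ and $B'$ over a ring $R$, we write $B\preceq B'$ if there are $R$-linear maps $\phi\colon B\to B'$ and $\psi\colon B'\to B$ such that
\begin{equation}\label{eq:prec}
x_1\cdots x_d=\psi\big(\phi(x_1)\cdots\phi(x_d)\big)\qquad\text{for all }x_1,\dots,x_d\in B.
\end{equation}
This relation is transitive.

In this subsection, $R$ is the localization of $\cO_k$ at a finite nonempty set of maximal ideals, where $k$ is a number field. We write $R_\fp$ and $k_\fp$ for the completions at a maximal ideal $\fp$ of $R$. If $B$ is an $R$-algebra that is free of finite rank, then $B\otimes R_\fp$ is a product of local algebras, each free over $R_\fp$. We call these the \emph{local factors} of $B$ at $\fp$. As before, $B$ is \emph{curvilinear} if every $B/\fp B$ is a principal ideal ring.

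\begin{lemma}\label{lem:gen}
Let $B_0$ be a local factor of a curvilinear $R$-algebra, of rank $n_0$ over $R_\fp$. There is a unit $\theta\in B_0$ such that $\theta,\theta^2,\dots,\theta^{n_0}$ is a basis of $B_0$.
\end{lemma}

\begin{proof}
The ring $B_0/\fp B_0$ is finite and local, has prime characteristic, and its maximal ideal is principal. So it has the form $\F_q[z]/(z^e)$. Let $\xi$ generate $\F_q^\times$. For large $j$ we have $(\xi+z)^{q^j}=\xi$, so the unit $\xi+z$ generates this ring. Any lift $\theta$ of it is a unit, and generates $B_0$ over $R_\fp$ by Nakayama's lemma. By the Cayley--Hamilton theorem, $1,\theta,\dots,\theta^{n_0-1}$ is a basis, and we multiply this basis by $\theta$.
\end{proof}

The next result compares two algebras using only the ranks of their local factors. No homomorphism between them is required.

\begin{prop}\label{prop:transfer}
Let $B$ and $B'$ be curvilinear $R$-algebras. Suppose that at every maximal ideal $\fp$ of $R$, the local factors $B_1,\dots,B_t$ of $B$ and $B'_1,\dots,B'_{t'}$ of $B'$ can be numbered so that $t\leq t'$ and
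\[
\operatorname{rank}B'_i\geq d\,\operatorname{rank}B_i\qquad(1\leq i\leq t).
\]
Then $B\preceq B'$.
\end{prop}

\begin{proof}
Let $n$ and $n'$ be the ranks of $B$ and $B'$, so that $n'\geq dn$. Consider the quadruples $(\alpha,\alpha',P,Q)$, where $\alpha\in B\otimes k$, $\alpha'\in B'\otimes k$, and $P,Q\in k[x]$ are monic of degrees $n$ and $n'-dn$. These are the $k$-points of an affine space. To each quadruple we attach the spaces of rational functions
\[
V=\Big\{\frac{F}{P}:\ \deg F<n\Big\},\qquad W=\Big\{\frac{F}{P^dQ}:\ \deg F<n'\Big\}.
\]
A product of $d$ elements of $V$ lies in $W$.

Call the quadruple \emph{admissible} if $PQ$ takes invertible values at $\alpha$ and at $\alpha'$, and the evaluation maps $\ev_\alpha\colon V\to B\otimes k$ and $\ev_{\alpha'}\colon W\to B'\otimes k$ are bijective. In that case, set
\[
\phi=\ev_{\alpha'}\circ(\ev_\alpha|_V)^{-1},\qquad \psi=\ev_\alpha\circ(\ev_{\alpha'}|_W)^{-1}.
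\]
If $x_j=f_j(\alpha)$ with $f_j\in V$, then $\phi(x_1)\cdots\phi(x_d)$ is the value at $\alpha'$ of $f_1\cdots f_d\in W$. So $\psi$ sends it to $x_1\cdots x_d$, and \eqref{eq:prec} holds over $k$. It remains to choose the quadruple so that the matrices of $\phi$ and $\psi$, in $R$-bases of $B$ and $B'$, have entries in $R$.

The admissible quadruples form a Zariski open set, on which these entries are regular functions. Hence the admissible $k_\fp$-points at which all entries lie in $R_\fp$ form an open set $\Omega_\fp$ in the $\fp$-adic topology. Since $R$ has only finitely many maximal ideals, weak approximation in affine space reduces the proof to showing that each $\Omega_\fp$ is nonempty.

Fix $\fp$. Let $n_i$ and $n'_i$ be the ranks of $B_i$ and $B'_i$, with $n_i=0$ for $i>t$. Let $\theta_i\in B_i$ and $\theta'_i\in B'_i$ be given by Lemma~\ref{lem:gen}. Choose distinct elements $a_1,\dots,a_{t'}$ of $k_\fp$, and for $\varepsilon\in k_\fp^\times$ put
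\begin{align*}
\alpha&=(a_i+\varepsilon/\theta_i)_{i\leq t}, & P&=\prod_{i\leq t'}(x-a_i)^{n_i},\\
\alpha'&=(a_i+\varepsilon/\theta'_i)_{i\leq t'}, & Q&=\prod_{i\leq t'}(x-a_i)^{n'_i-dn_i}.
\end{align*}
For small $\varepsilon$, every $x-a_i$ is invertible at $\alpha$ and at $\alpha'$. Let $y_i=\varepsilon/(x-a_i)$. By partial fractions, the functions $y_i^j$ with $1\leq j\leq n_i$ form a basis of $V$, and those with $1\leq j\leq n'_i$ form a basis of $W$. Let $V_0\subset W_0$ be the $R_\fp$-lattices spanned by these bases.

The $i$-th component of $y_i(\alpha')$ equals $\theta'_i$, and all its other components tend to $0$ with $\varepsilon$. Likewise, $y_i(\alpha)$ tends to $(0,\dots,\theta_i,\dots,0)$ if $i\leq t$, and to $0$ if $i>t$. So for small $\varepsilon$ we have
\[
\ev_\alpha(W_0)\subset B\otimes R_\fp,\qquad \ev_{\alpha'}(W_0)\subset B'\otimes R_\fp.
\]
Moreover, the images of the two bases under $\ev_\alpha|_V$ and $\ev_{\alpha'}|_W$ tend to $R_\fp$-bases of $B\otimes R_\fp$ and $B'\otimes R_\fp$. Being a basis is an open condition, so for small $\varepsilon$ the maps
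\[
\ev_\alpha\colon V_0\to B\otimes R_\fp,\qquad\ev_{\alpha'}\colon W_0\to B'\otimes R_\fp
\]
are isomorphisms. The quadruple then lies in $\Omega_\fp$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec-tmain}

We keep $d$ arbitrary until the last step, and we let $B$ be any curvilinear ring of rank $n$ over $\Z$. Fix $\ell$, $s$ and $k$ as in Proposition~\ref{prop:tower}. Let $m$ be the power of $\ell$ with $dn\leq m<\ell dn$, and put
\begin{equation}\label{eq:E}
b=(4s+2)d,\qquad E=\big(\cO_k[y]/(y^b)\big)^m.
\end{equation}
Most of the work lies in the following lemma.

\begin{lemma}\label{lem:key}
Let $S$ be a finite nonempty set of primes not dividing $\ell s$. There are $\Z$-linear maps $\phi\colon B\to E$ and $\psi\colon E\to B$, and a positive integer $N$ with no prime factor in $S$, such that
\[
N\,x_1\cdots x_d=\psi\big(\phi(x_1)\cdots\phi(x_d)\big)\qquad\text{for all }x_1,\dots,x_d\in B.
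\]
\end{lemma}

Let $\Z_S$ be the ring of rational numbers whose denominators have no prime factor in $S$, and let $R=\cO_k\otimes\Z_S$. This is a semilocal principal ideal domain containing $A$. From now on, $\cX$ denotes the base change to $R$ of the curve of Proposition~\ref{prop:tower}, and $\cX_\fp$ is its fibre at $\fp$.

We recall a standard consequence of the theorem on cohomology and base change. If a line bundle $L$ on $\cX$ has degree greater than $2g-2$ on the fibres, then $H^0(\cX,L)$ is free, and
\begin{equation}\label{eq:bc}
H^1(\cX,L)=0,\qquad H^0(\cX,L)\otimes R/\fp=H^0(\cX_\fp,L).
\end{equation}

\subsection{Passing to a divisor on the curve}

The $R$-algebra $B_R=B\otimes R$ is curvilinear. Indeed, $B/pB$ is a product of rings $\F_q[z]/(z^e)$, and this form is preserved by a finite extension of $\F_p$. For each maximal ideal $\fp$ of $R$, let $n_{\fp,1},n_{\fp,2},\dots$ be the ranks of the local factors of $B_R$. Their sum is $n$, so there are at most $n\leq m$ of them.

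Consider the line bundle $M=\cO_{\cX}((dn+2g)P_1)$. On $\cX_\fp$, the bundle $M(-\sum_i dn_{\fp,i}P_i)$ has degree $2g$. By the Riemann--Roch theorem, there is a nonzero section $f_\fp\in H^0(\cX_\fp,M)$ that vanishes to order at least $dn_{\fp,i}$ at $P_i$ for each $i$. By \eqref{eq:bc} and the Chinese remainder theorem, some $f\in H^0(\cX,M)$ reduces to $f_\fp$ for every $\fp$.

The fibres of $\cX$ are integral and $f$ vanishes identically on none of them. Hence its divisor $D$ is finite and flat over $R$, say $D=\Spec B'$. Each $B'/\fp B'$ is the ring of functions on a divisor of a smooth curve, so $B'$ is curvilinear. The points $P_i$ are distinct on $\cX_\fp$, and the local factor of $B'$ supported at $P_i$ has rank at least $dn_{\fp,i}$. Proposition~\ref{prop:transfer} therefore gives
\begin{equation}\label{eq:step1}
B_R\preceq B'.
\end{equation}

\subsection{Interpolation on the curve}

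We now apply the Chudnovsky method with multiplicities, as in \cite{CC,Rand}, over the ring $R$. Let
\[
L=\cO_{\cX}((dn+4g)P_1),\qquad Z=b(P_1+\dots+P_m)\cong\Spec(E\otimes\Z_S).
\]
The schemes $D$ and $Z$ are semilocal, so $L$ is trivial on both. We fix trivializations, and use their $d$-th powers for $L^{\otimes d}$. A section of $L$ or of $L^{\otimes d}$ then restricts to an element of $B'$ on $D$, and to an element of $E\otimes\Z_S$ on $Z$. These restrictions respect products.

The bundle $L(-D)$ has degree $2g$. So by \eqref{eq:bc}, the restriction $H^0(\cX,L)\to B'$ is surjective. As $B'$ is free, this map has an $R$-linear right inverse $\iota$.

Since $dn\leq m$ and $g\leq sm$, we also have
\[
\deg L^{\otimes d}\leq d(4s+1)m<bm=\deg Z.
\]
Together with \eqref{eq:bc}, this shows that the restriction $H^0(\cX,L^{\otimes d})\to E\otimes\Z_S$ is injective modulo every maximal ideal of $R$. Both modules are free, so this map has an $R$-linear left inverse $\pi$.

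For $x\in B'$ and $e\in E\otimes\Z_S$, define $\phi'(x)=\iota(x)|_Z$ and $\psi'(e)=\pi(e)|_D$. Then
\[
\psi'\big(\phi'(x_1)\cdots\phi'(x_d)\big)=\big(\iota(x_1)\cdots\iota(x_d)\big)\big|_D=x_1\cdots x_d,
\]
which means that
\begin{equation}\label{eq:step2}
B'\preceq E\otimes\Z_S.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Choose a $\Z$-linear form $\lambda\colon\cO_k\to\Z$ with $\lambda(1)=1$. The inclusion of $B\otimes\Z_S$ in $B_R$, and the map in the other direction induced by $\lambda$, show that $B\otimes\Z_S\preceq B_R$ over $\Z_S$. By \eqref{eq:step1} and \eqref{eq:step2}, we obtain $B\otimes\Z_S\preceq E\otimes\Z_S$ over $\Z_S$. The two linear maps in this relation have a common denominator $c$ with no prime factor in $S$. Multiplying both by $c$ proves the lemma with $N=c^{d+1}$.
\end{proof}

\subsection{Final steps}

To remove the factor $N$, we combine two identities with coprime factors, a device used by Cantor and Kaltofen \cite{CK}.

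Apply Proposition~\ref{prop:tower} with $\ell=2$ and $T=3$ to obtain $s_1$ and $k_1$. Apply it again with $\ell=3$ and $T=2s_1$ to obtain $s_2$ and $k_2$. These choices are made once and for all, and $2s_1$ is coprime to $3s_2$. Let $m_j$, $b_j$ and $E_j$, for $j=1,2$, be the corresponding data in \eqref{eq:E}.

Use Lemma~\ref{lem:key} for the first tower, with $S$ the set of prime factors of $3s_2$. This gives $\phi_1$, $\psi_1$ and an integer $N_1$ coprime to $3s_2$. We may then use it for the second tower, with $S$ the set of prime factors of $2N_1$. This gives $\phi_2$, $\psi_2$ and an integer $N_2$ coprime to $N_1$. Write $c_1N_1+c_2N_2=1$ with $c_1,c_2\in\Z$. The maps $(\phi_1,\phi_2)$ and $(e_1,e_2)\mapsto c_1\psi_1(e_1)+c_2\psi_2(e_2)$ show that, over $\Z$,
\begin{equation}\label{eq:final}
B\preceq\prod_{j=1}^{2}\big(\cO_{k_j}[y]/(y^{b_j})\big)^{m_j},\qquad m_j<3dn,\quad b_j=(4s_j+2)d.
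\end{equation}

Now take $d=2$ and $B=\cO_K$. Any commutative ring with a $\Z$-basis of $e$ elements admits an identity of the form \eqref{eq:main} with $e(e+1)/2$ terms. To see this, expand $xx'$ in coordinates $x_i,x'_i$ and use
\[
x_ix'_h+x_hx'_i=(x_i+x_h)(x'_i+x'_h)-x_ix'_i-x_hx'_h.
\]
The right-hand side of \eqref{eq:final} is a product of fewer than $12n$ rings, each of rank at most
\[
e_0=\max_{j=1,2}\,[k_j:\Q]\,(8s_j+4).
\]
So it admits such an identity with at most $6e_0(e_0+1)n$ terms. Compose the linear forms with the map $\phi$ of \eqref{eq:final}, and apply its map $\psi$ to the elements $w_i$. This gives \eqref{eq:main} for $\cO_K$ with $C=6e_0(e_0+1)$. The lower bound $2n-1$ holds already over $\Q$ by \cite{FZ}, and Theorem~\ref{thm:main} is proved.

\section{Proof of Theorem~\ref{thm:t2}}\label{sec-t2}

For the upper bound we use \eqref{eq:final} again. The ring $\cO_k[y]/(y^b)$ has the basis $\omega y^i$, where $\omega$ runs over a basis of $\cO_k$ and $0\leq i<b$. Expand a product of $d$ elements in this basis. A term with exponents $i_1,\dots,i_d$ vanishes unless $i_1+\dots+i_d<b$. So for $b=(4s+2)d$ we have
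\[
\rho_d\big(\cO_k[y]/(y^b)\big)\leq[k:\Q]^d\binom{b+d-1}{d}\leq\big(2^{4s+3}[k:\Q]\big)^d.
\]
Let $c_0$ be the larger of the numbers $2^{4s_j+3}[k_j:\Q]$ for $j=1,2$. The function $\rho_d$ is subadditive on products of rings and monotone with respect to $\preceq$. Hence
\[
\rho_d(B)\leq 6dn\,c_0^{\,d}\leq(6c_0)^dn.
\]

For the lower bound, suppose that $2$ is inert in $K$. Reducing \eqref{eq:rank} modulo $2$ gives an identity with $r$ terms for the field $\F_{2^n}$ over $\F_2$. Choose $x_1,\dots,x_{d-1}$ independently and uniformly in $\F_{2^n}^\times$. A given linear form is nonzero at $x_j$ with probability at most $2^{n-1}/(2^n-1)\leq2/3$. So for some choice, at most $(2/3)^{d-1}r$ indices $i$ satisfy
\[
u_{i1}(x_1)\cdots u_{i,d-1}(x_{d-1})\neq0.
\]
Multiplication by $x_1\cdots x_{d-1}$ is surjective, so the corresponding $w_i$ span $\F_{2^n}$. Therefore $(2/3)^{d-1}r\geq n$, which completes the proof.

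\section{Concluding remarks}\label{sec-conc}

The constants $C$ and $C_1$ are effective but very large, because \eqref{eq:uv} forces $s$ to have many prime factors. Towers with fewer branch points and disjoint sets of bad primes would reduce them. Our results count bilinear multiplications only: they do not bound the number of additions or the size of the coefficients in \eqref{eq:main}.

Maximality of the order was used only to ensure that it is curvilinear. We do not know whether $\rho_2(B)\ll n$ holds for every order $B$ in a number field of degree $n$. The local factors of such an order may need many generators, and Proposition~\ref{prop:transfer} then no longer applies.

\begin{thebibliography}{99}

\bibitem{Ballet} S.~Ballet, Curves with many points and multiplication complexity in any extension of $\F_q$, \emph{Finite Fields Appl.} 5 (1999), 364--377.

\bibitem{Survey} S.~Ballet, J.~Chaumine, J.~Pieltant, M.~Rambaud, H.~Randriambololona and R.~Rolland, On the tensor rank of multiplication in finite extensions of finite fields and related issues in algebraic geometry, arXiv:1906.07456.

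\bibitem{CK} D.~G.~Cantor and E.~Kaltofen, On fast multiplication of polynomials over arbitrary algebras, \emph{Acta Inform.} 28 (1991), 693--701.

\bibitem{Chenal} P.~Chenal, A proper arithmetic surface with an infinite \'etale fundamental group, arXiv:2610.05972.

\bibitem{CC} D.~V.~Chudnovsky and G.~V.~Chudnovsky, Algebraic complexities and algebraic curves over finite fields, \emph{J.~Complexity} 4 (1988), 285--316.

\bibitem{CRX} R.~Cramer, M.~Rambaud and C.~Xing, Asymptotically-good arithmetic secret sharing over $\Z/p^\ell\Z$ with strong multiplication and its applications to efficient MPC, in \emph{Advances in Cryptology, CRYPTO 2021}, Springer, 2021.

\bibitem{Ershov} M.~Ershov, Golod--Shafarevich groups: a survey, \emph{Internat. J. Algebra Comput.} 22 (2012), 1230001.

\bibitem{FZ} C.~M.~Fiduccia and Y.~Zalcstein, Algebras having linear multiplicative complexities, \emph{J.~ACM} 24 (1977), 311--331.

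\bibitem{SGA1} A.~Grothendieck and M.~Raynaud, \emph{Rev\^etements \'etales et groupe fondamental (SGA~1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Ihara} Y.~Ihara, Profinite braid groups, Galois representations and complex multiplications, \emph{Ann. of Math.} 123 (1986), 43--106.

\bibitem{KP} T.~Keller and C.~Pagano, Golod--Shafarevich for arithmetic surfaces, arXiv:2610.06461.

\bibitem{Rand} H.~Randriambololona, Bilinear complexity of algebras and the Chudnovsky--Chudnovsky interpolation method, \emph{J.~Complexity} 28 (2012), 489--517.

\bibitem{STV} I.~E.~Shparlinski, M.~A.~Tsfasman and S.~G.~Vl\u{a}du\c{t}, Curves with many points and multiplication in finite fields, in \emph{Coding Theory and Algebraic Geometry}, Lecture Notes in Math. 1518, Springer, 1992, 145--169.

\end{thebibliography}

\end{document}
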